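\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hM}{\widehat{M}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\Pin}{P_{\mathrm{in}}}
\newcommand{\Pout}{P_{\mathrm{out}}}
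\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{An index theorem for compact Lorentzian manifolds\\ without causality conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove an index theorem for the chiral Dirac operator on compact Lorentzian spin manifolds which are closed, or which have a spacelike boundary of product type. Nothing is assumed about the causal structure or the light rays. The distributional solutions carry a canonical Hermitian form, whose signature takes the place of the Fredholm index. For almost every shift of the connection along a timelike one-form, this signature (understood as the index of a pair of projections) is given by the Atiyah--Patodi--Singer formula. On a closed manifold no shift is needed whenever the cokernel is finite-dimensional. We discuss three classes of examples: globally hyperbolic manifolds, where we recover the formula of B\"ar and Strohmaier; two-tori, which show that the exceptional shifts cannot be removed; and four-manifolds on which every Lorentzian metric has closed timelike curves.
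\end{abstract}

\section{Introduction}

The Dirac operator of a Lorentzian manifold is hyperbolic, whereas $K$-homology and index theory are built for elliptic operators. Van den Dungen and Rennie \cite{DR16} connected the two by Wick rotation: out of the real and imaginary parts of an indefinite Kasparov module they form genuine Kasparov modules. By \cite{LM19,vdD18}, this construction applies to pseudo-Riemannian spin manifolds under mild conditions at infinity. The resulting classes, however, are those of an auxiliary elliptic operator. The aim of this article is to find out what their index says about the solutions of the hyperbolic equation itself.

For globally hyperbolic manifolds with compact Cauchy hypersurfaces, the answer is due to B\"ar and Strohmaier \cite{BS19}. With Atiyah--Patodi--Singer boundary conditions the hyperbolic Dirac operator is Fredholm, and its index is given by the Riemannian formula. This has since been extended to non-compact hypersurfaces \cite{Bra18}, abstract families of operators \cite{DRo21}, infinite times \cite{SW22,Ama26}, non-unitary connections \cite{BS24}, and group actions \cite{IR26}. All of these results require a global time evolution, so that the spacetime is a cylinder. On a closed Lorentzian manifold there is no well-posed Cauchy problem, the kernel can be infinite-dimensional, and the range need not be closed. Accordingly, the introduction of \cite{BS19} states that an analogue of the Atiyah--Singer theorem ``is unknown and is not to be expected''.

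We show that there is such an analogue, provided that one counts solutions with a sign. Let $D$ be the chiral Dirac operator of a closed Lorentzian spin manifold $M$, twisted by a bundle $E$. The singularities of a distributional solution of $Dv=0$ lie on the light cone, which has a future and a past half. Hence $v$ has a positive frequency part $v_+$, unique up to a smooth spinor, and $Dv_+$ is smooth. The formula
$$
Q(u,v) := i\int_M (u,Dv_+)
$$
defines a Hermitian form on the solutions which involves no choices. We call it the \emph{flux form}. Theorem \ref{thm:signature} states that
$$
\operatorname{signature}(Q) = \int_M \widehat{A}(g)\ch(E)
$$
whenever $D$ has a finite-dimensional cokernel on smooth spinors.

Our main result, Theorem \ref{thm:main}, needs no hypothesis on the cokernel, and it allows a spacelike boundary. We fix a timelike one-form $\alpha$, and replace the connection $\nabla^E$ by $\nabla^E-i\lambda\alpha$. For almost every $\lambda\in\R$, the spectral theorem provides a Hilbert space of distributional solutions. On this space the flux form is given by a trace-class operator $Q_\lambda$, and
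$$
\Tr Q_\lambda = \dim\Ker(Q_\lambda-1) - \dim\Ker(Q_\lambda+1) = \int_M \widehat{A}(g)\ch(E) + (\text{boundary terms}) ,
$$
with the boundary terms of Atiyah, Patodi and Singer. In the globally hyperbolic case $\lambda$ can be gauged away, and this becomes the formula of B\"ar and Strohmaier. On a closed manifold, a non-zero index forces the operator to have absolutely continuous spectrum on the whole real line. It also bounds the dimension of the cokernel from below, for \emph{every} metric and connection.

The main difficulty is that neither a time evolution nor a parametrix is available. Instead, we use $\alpha$ to turn $D$ into a self-adjoint operator $K$, and we show that the splitting of the light cone gives an approximate projection $P$ which commutes with test functions of $K$ up to trace-class operators. The operator $K-i(2P-1)$ is then Fredholm, and we deform it into the Wick rotation.

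The use of the two halves of the light cone goes back to Duistermaat and H\"ormander \cite{DH72}. The abstract arguments of Section \ref{sec:prelim} are adapted from the theory of quantum Hall edge currents, where $P$ is a cut-off in position. The trace formula appears there in \cite{KRS02,EG02}, and the passage from an index to absolutely continuous spectrum in \cite{ABJ19,BW22,BY26}; for currents of scattering states see \cite{BP14,CB23}. For smooth circle cocycles over irrational rotations, which correspond to certain Lorentzian two-tori, it is known that a non-zero degree gives Lebesgue spectrum \cite{ILR93}. What is new here is the flux form, and the computation of its signature on Lorentzian manifolds with arbitrary causal structure.

We point out two limitations. We assume a product structure near the boundary, which is not needed in \cite{BS19}. Furthermore, a finite-dimensional cokernel is a strong condition, and our examples of it are two-dimensional. In general one must use Theorem \ref{thm:main}, and we show by example that its exceptional set can be non-empty.

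Section \ref{sec:prelim} contains the operator theory. In Section \ref{sec:flux} we define the flux form, relate it to the Wick rotation, and prove both theorems. Section \ref{sec:egs} treats globally hyperbolic manifolds, two-tori, and some four-manifolds.

\section{Preliminaries on approximate projections}
\label{sec:prelim}

In this section $K$ is a self-adjoint operator on a separable Hilbert space $\mH$, with absolutely continuous subspace $\mH_\ac$ and spectral projections $1_\Omega := 1_\Omega(K)$. Inner products are anti-linear in the first variable. We will need the following two results.

\begin{thm}[{\cite[\S4]{ASS94}}]
\label{thm:ASS}
Let $P_1$ and $P_2$ be orthogonal projections such that $R := P_1-P_2$ is trace class. Then $\Ker(R-1)=\Ran P_1\cap\Ker P_2$ and $\Ker(R+1)=\Ker P_1\cap\Ran P_2$. For $0<\mu<1$ the eigenvalues $\mu$ and $-\mu$ of $R$ have equal multiplicity, and $\Tr R = \dim\Ker(R-1)-\dim\Ker(R+1)$.
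\end{thm}

\begin{thm}[{Pearson, see \cite[Theorem XI.7]{RS79}}]
\label{thm:Pearson}
Let $J$ be a bounded operator preserving $\Dom K$, such that $[K,J]$ is trace class. Then $e^{isK}Je^{-isK}$ converges strongly on $\mH_\ac$ as $s\to\pm\infty$.
\end{thm}

\subsection{The trace formula}

\begin{defn}
A \emph{splitting} for $K$ is a bounded self-adjoint operator $P$ such that\\
1) $P$ preserves $\Dom K$, and $\Phi := i[K,P]$ is bounded;\\
2) $\Phi1_I$ and $(P^2-P)1_I$ are trace class for each bounded interval $I$.\\
We write $S := 2P-1$.
\end{defn}

Since $1_{[-n,n]}(K+i)^{-1}\to(K+i)^{-1}$ in norm, both $\Phi$ and $P^2-P$ are compact as operators $\Dom K\to\mH$.

\begin{lem}
\label{lem:Duhamel}
Let $P$ be a splitting and $f\in C_c^\infty(\R)$. Then $[f(K),P]$ is trace class, and for each bounded Borel function $h$ of bounded support we have
$$
\Tr\big([f(K),P]\,h(K)\big) = -i\Tr\big(\Phi f'(K)h(K)\big) .
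$$
\end{lem}
\begin{proof}
Writing $f(x)=\int\hat f(s)e^{isx}ds$, we have
$$
[f(K),P]\,h(K) = \int\hat f(s)\int_0^s e^{irK}\,\Phi h(K)\,e^{i(s-r)K}\,dr\,ds .
$$
This converges in trace norm, and taking the trace gives the formula. Next, choose a real $\chi\in C_c^\infty(\R)$ with $f=f\chi$. Then $[f(K),P] = [f(K),P]\chi(K) - \big([\chi(K),P]\bar f(K)\big)^*$ is trace class.
\end{proof}

\begin{prop}
\label{prop:trace}
Let $P$ be a splitting. Then $K-iS\colon\Dom K\to\mH$ is Fredholm, and its index $N$ satisfies
$$
2\pi\Tr\big(\Phi f(K)\big) = N\int f , \qquad f\in C_c^\infty(\R) .
$$
\end{prop}
\begin{proof}
For $u\in C_0(\R)$, the operators $[u(K),P]$ and $(P^2-P)u(K)$ are compact. If $|1+u|=1$, it follows that $1+Pu(K)$ is Fredholm with parametrix $1+P\bar u(K)$. Now
$$
K-iS = \big(1+Pu_0(K)\big)(K+i) , \qquad 1+u_0(x) := \frac{x-i}{x+i} ,
$$
so $K-iS$ is Fredholm. By linearity we may assume that $f$ is real with $\int f=1$. Define $u\in C_c^\infty(\R)$ by $1+u(x) = \exp\big(2\pi i\int_{-\infty}^xf\big)$. Both $1+u$ and $1+u_0$ have winding number one, and so $N=\Index(1+Pu(K))$.

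We now round $P$ to the projection $P' := 1_{[1/2,\infty)}(P)$. The difference $\Delta := P'-P$ is a bounded Borel function of $P$ times $P^2-P$. Hence $\Delta1_I$ is trace class, where $I$ is a bounded interval containing $\supp u$. Put $U := 1+u(K)$. Then $[U,P']$ is trace class, and $N$ is the index of $1+P'u(K)=P'U+1-P'$. This operator is block triangular, with diagonal blocks $P'UP'$ and $1$. Applying Theorem \ref{thm:ASS} to $P'$ and $U^*P'U$ therefore gives
$$
N = \Tr(P'-U^*P'U) = \Tr\big([u(K),P']U^*\big) .
$$
The operator $[u(K),P']U^*(1-1_I) = 1_Iu(K)P'(1-1_I)$ has trace zero, and so does $[u(K),\Delta]U^*1_I$ by cyclicity. From Lemma \ref{lem:Duhamel} we conclude that
$$
N = \Tr\big([u(K),P]U^*1_I\big) = -i\Tr\big(\Phi u'(K)U^*\big) = 2\pi\Tr\big(\Phi f(K)\big) . \qedhere
$$
\end{proof}

\subsection{The fibres of the absolutely continuous spectrum}

Write $\mH_\ac=\int^\oplus\fh_\lambda\frac{d\lambda}{2\pi}$, where $K$ acts as multiplication by $\lambda$. A Hilbert--Schmidt operator $B\colon\mH\to\mathcal{G}$ has Hilbert--Schmidt \emph{fibres} $B(\lambda)\colon\fh_\lambda\to\mathcal{G}$, determined almost everywhere by
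$$
B\psi = \int B(\lambda)\psi(\lambda)\frac{d\lambda}{2\pi} , \qquad \psi\in\mH_\ac .
$$
Indeed, for an orthonormal basis $\{e_j\}$ of $\mathcal{G}$ we can put $B(\lambda)v := \sum_j\la(B^*e_j)(\lambda),v\ra e_j$. This also shows that $\int\|B(\lambda)\|_2^2\frac{d\lambda}{2\pi}=\|B|_{\mH_\ac}\|_2^2$.

\begin{prop}
\label{prop:fibres}
Let $P$ be a splitting with index $N$. There are orthogonal projections $\Pin(\lambda)$ and $\Pout(\lambda)$ on $\fh_\lambda$ with the following property. If $I$ is a bounded open interval and $1_I\Phi1_I=B_1^*B_2$ with Hilbert--Schmidt operators $B_j=B_j1_I$, then for almost every $\lambda\in I$ we have
$$
B_1(\lambda)^*B_2(\lambda) = \Pout(\lambda)-\Pin(\lambda) , \qquad \Tr\big(B_1(\lambda)^*B_2(\lambda)\big) = N .
$$
\end{prop}
\begin{proof}
By Theorem \ref{thm:Pearson} with $J=P1_I$, the operators $P(s) := e^{isK}Pe^{-isK}$ have strong limits $\Pout$ and $\Pin$ on $\mH_\ac$ as $s\to+\infty$ and $s\to-\infty$. These limits commute with $e^{irK}$, so they preserve $\mH_\ac$ and are decomposable. They are self-adjoint. They are also idempotent, because $(P^2-P)1_I$ is compact and $e^{-isK}\to0$ weakly on $\mH_\ac$.

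Let $\psi_1,\psi_2\in1_I\mH_\ac$ have bounded fibre norms. Since $P'(s)=e^{isK}\Phi e^{-isK}$, Plancherel's theorem gives
$$
\la\psi_1,(\Pout-\Pin)\psi_2\ra = \int\big\la B_1e^{-isK}\psi_1,B_2e^{-isK}\psi_2\big\ra\,ds = \int\big\la B_1(\lambda)\psi_1(\lambda),B_2(\lambda)\psi_2(\lambda)\big\ra\frac{d\lambda}{2\pi} .
$$
This proves the first identity.

By Proposition \ref{prop:trace}, the complex measure $\Omega\mapsto2\pi\Tr(\Phi1_\Omega)$ on $I$ is $N$ times Lebesgue measure. Choose a null set $\Omega_0$ such that $\mH_\ac=\Ran1_{\R\setminus\Omega_0}$. For Borel sets $\Omega\subset I\setminus\Omega_0$ we find
$$
N|\Omega| = 2\pi\Tr\big((B_11_\Omega)^*B_21_\Omega\big) = \int_\Omega\Tr\big(B_1(\lambda)^*B_2(\lambda)\big)\,d\lambda ,
$$
which proves the second identity.
\end{proof}

\section{The flux form and its signature}
\label{sec:flux}

We now turn to Lorentzian manifolds. We refer to \cite{Baum81,BS19} for spinors, and to \cite[\S18.1]{Hor85} for pseudodifferential operators. The class of such operators of order $m$ is denoted $\Psi^m$.

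\begin{assumption}
\label{ass:M}
Let $(M,g)$ be a compact, even-dimensional, time- and space-oriented Lorentzian spin manifold of signature $(-,+,\ldots,+)$. Let $E\to M$ be a Hermitian vector bundle with a unitary connection. The boundary of $M$ is spacelike and may be empty. Near the boundary, the metric and the connection are products.
\end{assumption}

Write $\partial M=Y_-\sqcup Y_+$, where future-directed vectors point inwards along $Y_-$ and outwards along $Y_+$. Attaching half-infinite cylinders to the boundary gives a manifold $\hM$. Let $Z\subset\hM$ be the union of these cylinders with small open collars. On $Z$ we have $g=-dt^2+g_Y$, with $t$ increasing towards the future. If $M$ is closed, then $\hM=M$ and $Z$ is empty.

The spinor bundle $\mathtt{S}^+\oplus\mathtt{S}^-$ carries a parallel indefinite Hermitian form $(\cdot,\cdot)$, for which the Clifford multiplication $\gamma$ is symmetric. Put $V := \mathtt{S}^+\otimes E$. The \emph{Weyl operator} is
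$$
D := -i\sum_j\gamma(\theta^j)\nabla_{e_j}\colon\Gamma^\infty(V)\to\Gamma^\infty(\mathtt{S}^-\otimes E) ,
$$
where $\{e_j\}$ is a local frame with dual frame $\{\theta^j\}$. Fix a timelike one-form $\alpha$ which is positive on future-directed vectors and equals $dt$ on $Z$. For the appropriate sign of $(\cdot,\cdot)$, the inner product $\la u,v\ra := \int_{\hM}(u,\gamma(\alpha)v)$ on $\Gamma_c^\infty(V)$ is positive-definite, and we let $\mH$ be the completion. The operator
$$
K := \gamma(\alpha)^{-1}D
$$
is symmetric and has finite propagation speed, so it is essentially self-adjoint \cite[Proposition 10.2.11]{HR00}. We denote its closure by $K$ as well. Observe that $D_\lambda := \gamma(\alpha)(K-\lambda)$ is the Weyl operator of the connection $\nabla^E-i\lambda\alpha$.

Decompose covectors as $\xi=\tau\alpha+\zeta$ with $\zeta\perp\alpha$, and put $|\zeta|^2 := g(\zeta,\zeta)/|g(\alpha,\alpha)|$. The principal symbol of $K$ is $\tau-a(\zeta)$, where $a(\zeta)$ is Hermitian and $a(\zeta)^2=|\zeta|^2$. Thus $K$ is elliptic away from the light cone $\Sigma=\Sigma_+\sqcup\Sigma_-$, where $\Sigma_\pm := \{\tau=\pm|\zeta|\neq0\}$. On $Z$ we have $K=-i\partial_t-A$, where $A=A_\pm$ is the twisted Dirac operator of $Y_\pm$. Let $\Pi$ denote $1_{[0,\infty)}(A_-)$ on the past part of $Z$, and $1_{(0,\infty)}(A_+)$ on the future part.

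The Riemannian metric $g_r$ with $|\xi|^2=\tau^2+|\zeta|^2$ is, up to a conformal factor, the Wick rotated metric of \cite[\S4.1]{DR16}. Its chiral Dirac operator $D_r$ has principal symbol $i\tau+a(\zeta)$, and it equals $\partial_t+A$ on $Z$. We fix the orientation convention by declaring $D_r$ to be the operator of positive chirality. By the Atiyah--Patodi--Singer theorem \cite{APS75}, the index of $D_r$ on $M$ with the boundary conditions
\begin{equation}
\label{eq:APS}
\Pi u|_{Y_-}=0 , \qquad (1-\Pi)u|_{Y_+}=0
\end{equation}
is the integer
\begin{equation}
\label{eq:I}
\mI := \int_M\widehat{A}(g)\ch(E) - \frac12\big(\dim\Ker A_-+\dim\Ker A_++\eta(A_-)-\eta(A_+)\big) .
\end{equation}
We may use $\widehat{A}(g)$ instead of $\widehat{A}(g_r)$ here, because the two Levi-Civita connections agree near the boundary.

\subsection{The flux form}

Choose a self-adjoint, properly supported operator $P_0\in\Psi^0$ on the interior of $M$, such that
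$$
\WF'(P_0)\cap\Sigma_-=\emptyset , \qquad \WF'(1-P_0)\cap\Sigma_+=\emptyset ,
$$
and whose principal symbol $p$ is scalar with $(2p-1)\tau\geq0$. Such an operator is obtained by quantising a suitable increasing function of $\tau/|\xi|$. Let $0\leq\varphi\leq1$ be smooth, compactly supported in the interior of $M$, equal to $1$ on a neighbourhood of $M\setminus Z$, and a function of $t$ on $Z$. We define
$$
P := \varphi P_0\varphi+(1-\varphi^2)\Pi .
$$
This operator is bounded and self-adjoint, preserves $\Gamma_c^\infty(V)$, and acts on each local Sobolev space. Since $p$ is scalar and $\Pi$ commutes with $K$, the operator
$$
\Phi = i[K,P] = i[K,\varphi P_0\varphi]-\partial_t(\varphi^2)\,\Pi
$$
is bounded. In particular, $P$ preserves $\Dom K$.

Let $\mW$ be the space of distributional sections $u$ of $V$ such that, on each relatively compact open set, all $K^ju$ ($j\geq0$) lie in a single Sobolev space $H^{-s}$. This space contains $\Ran1_I$ for bounded $I$, as well as all distributional solutions of $Ku=\lambda u$.

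\begin{lem}
\label{lem:microlocal}
For $u\in\mW$ the following statements hold:\\
1) $\WF(Pu)\subset\Sigma_+$ and $\WF(u-Pu)\subset\Sigma_-$;\\
2) $\Phi u$ and $(P^2-P)u$ are smooth and supported in $\supp\varphi$.\\
Moreover, $\Phi1_I\colon\mH\to H^m$ is bounded for all $m$ and all bounded $I$, and $P$ is a splitting for $K$.
\end{lem}
\begin{proof}
Since $K^j$ is elliptic of order $j$ away from $\Sigma$, each $u\in\mW$ satisfies $\WF(u)\subset\Sigma$. Hence $\WF(\varphi P_0\varphi u)\subset\Sigma_+$ and $\WF(\varphi(1-P_0)\varphi u)\subset\Sigma_-$.

To treat $\Pi$, let $\rho$ be a smooth function of $t$ with compact support in $Z$, and consider $v := \Pi\rho u$ on the full cylinder $\R\times Y_\pm$. All $K^jv$ lie in one space $H^{-s}$, so $\WF(v)\subset\Sigma$. Let $(\tau,a)$ be the joint spectral variables of $(-i\partial_t,A)$. Then $v$ is supported in $a\geq0$, and for $\tau\leq0\leq a$ we have $|\tau-a|=|\tau|+|a|$. Therefore $1_{(-\infty,0]}(-i\partial_t)v$ lies in every Sobolev space. The rest of $v$ has its Fourier transform in $t$ supported in $\tau\geq0$, so its wavefront set lies in $\{\tau\geq0\}$. Thus $\WF(v)\subset\Sigma_+$. In the same way $\WF((1-\Pi)\rho u)\subset\Sigma_-$, and 1) follows.

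We apply 1) to $u$ and to $Ku$. The two expressions $[K,P]u=-[K,1-P]u$ show that $\WF(\Phi u)\subset\Sigma_+\cap\Sigma_-=\emptyset$. It follows that $K^jPu-PK^ju$ is smooth for each $j$, and so $Pu\in\mW$. Now 1) shows that $P(1-P)u=(1-P)Pu$ also has empty wavefront set. Outside $\supp\varphi$ the operator $P$ acts as $\Pi$, which gives the statement about the supports.

Finally, by 2) and the closed graph theorem, $\Phi1_I$ and $(P^2-P)1_I$ map $\mH$ boundedly into the $H^m$-sections supported in $\supp\varphi$, for every $m$. Hence they are trace class.
\end{proof}

\begin{defn}
\label{defn:flux}
Let $\mK_\lambda$ be the space of distributional solutions of $D_\lambda v=0$ on $\hM$. A \emph{positive frequency part} of $v\in\mK_\lambda$ is a distributional section $v_+$ such that
$$
\WF(v_+)\subset\Sigma_+ , \qquad \WF(v-v_+)\subset\Sigma_- ,
$$
and $v_+=\Pi v$ outside a compact set. The \emph{flux form} on $\mK_\lambda$ is
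$$
Q(u,v) := i\int_{\hM}(u,D_\lambda v_+) .
$$
\end{defn}

\begin{lem}
The flux form is well-defined and Hermitian, and $Q(u,v)=\la u,\Phi v\ra$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:microlocal} we can take $v_+=Pv$, and then $i(K-\lambda)v_+=\Phi v\in\Gamma_c^\infty(V)$. Any other choice differs by some $w\in\Gamma_c^\infty(V)$, and $\la u,(K-\lambda)w\ra=0$.

Write $L := K-\lambda$, $u_- := u-u_+$ and $v_- := v-v_+$. We may integrate by parts between distributions with disjoint wavefront sets, and the cylinders contribute nothing since $\Pi(1-\Pi)=0$. Thus
$$
\la u_-,Lv_+\ra=\la Lu_-,v_+\ra=-\la Lu_+,v_+\ra , \qquad \la u_+,Lv_+\ra=-\la u_+,Lv_-\ra=-\la Lu_+,v_-\ra .
$$
Adding these equalities gives $Q(u,v)=\overline{Q(v,u)}$.
\end{proof}

\begin{remark}
The flux form on $\mK_0$ depends only on the metric and the connection, and not on $\alpha$ or $P$. If $M$ is closed, then smooth solutions lie in its null space.
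\end{remark}

\subsection{Wick rotation}

Our next task is to compute the index of the splitting $P$. The operator $K-iS$ is not elliptic, and its domain is larger than $H^1$. We therefore compare it with elliptic operators through a singular limit.

\begin{prop}
\label{prop:Wick}
We have $\Index(K-iS)=\mI$.
\end{prop}
\begin{proof}
Let $\delta>0$ be smaller than the modulus of each non-zero eigenvalue of $A$. Let $c$ equal $\delta$ on the past part of $Z$, and $-\delta$ on the future part. Then $A+c$ is invertible and $2\Pi-1=\sgn(A+c)$. Choose a symmetric first-order differential operator $T$ with scalar principal symbol $\tau$, which equals $-i\partial_t+c$ on $Z$.

\emph{Step 1: an elliptic family.} For $r,\theta\in[0,1]$ and $\sigma>0$, consider
$$
B(r,\theta,\sigma) := K-rT-i(\theta S+\sigma T)\colon H^1\to\mH .
$$
Up to the bounded term $\theta S$ this is a differential operator with symbol $(1-r-i\sigma)\tau-a(\zeta)$, which is elliptic. Outside $\supp\varphi$ it is the function
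$$
m(x,y) = (1-r)x-y-i(\theta\sgn y+\sigma x)
$$
of the commuting operators $x=T$ and $y=A+c$. Here $y$ is bounded away from zero. If $\Re m=0$, then $x$ and $y$ have the same sign and $|x|\geq|y|$, so $\Im m\neq0$. Together with ellipticity this gives $|m|\geq C^{-1}(1+|x|+|y|)$. Combining this bound with the interior elliptic estimate, we obtain
$$
\|u\|_{H^1}\leq C\big(\|B(r,\theta,\sigma)u\|+\|\chi u\|\big)
$$
for some $\chi\in C_c^\infty(\hM)$. The same holds for the adjoint, which also has domain $H^1$. The family is therefore Fredholm, and by norm-continuity its index is constant.

The operator $-B(1,0,1)$ has the principal symbol of $D_r$, and on $Z$ it equals $\partial_t+A+c+ic$. The term $ic$ can be scaled to zero within the Fredholm operators, because $A+c$ is invertible. For the resulting operator, a solution on the cylinders is square-integrable precisely if it satisfies \eqref{eq:APS}, and a solution of the adjoint equation precisely if it satisfies the adjoint conditions. Terms of order zero do not change the index of this boundary value problem. Hence the whole family has index $\mI$.

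\emph{Step 2: a uniform estimate.} Put $B_\sigma := B(0,1,\sigma)$ for $0<\sigma\leq1$, and $B_0 := K-iS$. In this step $u\in H^1$, and the constants do not depend on $\sigma$. By ellipticity, $\|u\|_{H^1}\leq C(\|Ku\|+\|Tu\|+\|u\|)$. The commutator $[K,T]$ has order one and vanishes on $Z$. Therefore
$$
\|Ku\|^2+\sigma^2\|Tu\|^2 \leq \|(K-i\sigma T)u\|^2+C\sigma\|u\|\big(\|Ku\|+\|Tu\|+\|u\|\big) ,
$$
and we deduce that
\begin{equation}
\label{eq:est1}
\|Ku\|\leq C\big(\|B_\sigma u\|+\|u\|\big) .
\end{equation}
Next, we claim that
\begin{equation}
\label{eq:est2}
\Re\la Su,Tu\ra\geq-C\big(\|u\|^2+\|Ku\|^2\big) .
\end{equation}
Indeed, $S=\varphi(2P_0-1)\varphi+(1-\varphi^2)\sgn(A+c)$. For the first term we use $(2p-1)\tau\geq0$ and the sharp G\aa rding inequality. For the second term we use that $T=K+(A+c)$ on $Z$.

Since $\Im\la Su,Ku\ra=\la u,\Phi u\ra$, we have the identity
$$
\|Su\|^2+\sigma\Re\la Su,Tu\ra = \la u,\Phi u\ra-\Im\la Su,B_\sigma u\ra .
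$$
We insert $S^2=1+4(P^2-P)$, together with \eqref{eq:est1} and \eqref{eq:est2}. For all sufficiently small $\sigma$ this yields
\begin{equation}
\label{eq:est3}
\|u\|+\|Ku\|\leq C\big(\|B_\sigma u\|+\|\Phi u\|+\|(P^2-P)u\|\big) .
\end{equation}
The same argument proves \eqref{eq:est3} for $B_\sigma^*$.

\emph{Step 3: the limit $\sigma\to0$.} Let $F := \Ker B_0$ and $F' := \Ker B_0^*$, and let $\pi_F$ be the orthogonal projection onto $F$. The operator
$$
H^1\oplus F'\to\mH\oplus F , \qquad (u,z)\mapsto(B_\sigma u+z,\pi_Fu) ,
$$
is Fredholm with index $\mI-\Index B_0$. It suffices to show that it is bijective for small $\sigma>0$.

Suppose that $(u_n,z_n)$ lies in its kernel for $\sigma=\sigma_n\to0$, with $\|u_n\|+\|Ku_n\|+\|z_n\|=1$. After passing to a subsequence, $u_n\to u$ weakly in $\Dom K$ and $z_n\to z$. Since $\sigma_nTu_n\to0$ as distributions, we have $B_0u+z=0$ and $\pi_Fu=0$. This forces $z=0$ and $u=0$. But $\Phi$ and $P^2-P$ are compact on $\Dom K$, so \eqref{eq:est3} gives $\|u_n\|+\|Ku_n\|\to0$, a contradiction. The adjoint operator has the same form, with $B_\sigma^*$ in place of $B_\sigma$ and with $F$ and $F'$ interchanged. It is therefore injective as well.
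\end{proof}

\subsection{The index theorem}

We first identify the fibres $\fh_\lambda$ of $K$ with spaces of solutions, by the usual generalised eigenfunction expansion. Fix $s>\frac12\dim M$. For $\chi\in C_c^\infty(\hM)$, multiplication by $\chi$ is a Hilbert--Schmidt operator $\mH\to H^{-s}$. Using an exhausting sequence of cut-off functions, its fibres combine into maps $J_\lambda\colon\fh_\lambda\to H^{-s}_{\mathrm{loc}}$. For almost every $\lambda$ these satisfy
$$
\la w,J_\lambda v\ra=\la w(\lambda),v\ra , \qquad v\in\fh_\lambda ,
$$
for all $w$ in a countable dense subset of $\Gamma_c^\infty(V)$, which we take to be invariant under $K$. Since $(Kw)(\lambda)=\lambda w(\lambda)$, the range of $J_\lambda$ lies in $\mK_\lambda$. Since the vectors $w(\lambda)$ span a dense subspace of $\fh_\lambda$ for almost every $\lambda$, the map $J_\lambda$ is injective.

\begin{defn}
The \emph{Hilbert space of solutions} is $\mH_\lambda := J_\lambda\fh_\lambda\subset\mK_\lambda$, with the inner product for which $J_\lambda$ is unitary. These spaces are determined by $K$ for almost every $\lambda$.
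\end{defn}

We can now combine Proposition \ref{prop:Wick} with the results of Section \ref{sec:prelim}.

\begin{thm}
\label{thm:main}
Let $(M,g,E)$ be as in Assumption \ref{ass:M}, and let $\mI$ be given by \eqref{eq:I}. For almost every $\lambda\in\R$, the flux form on $\mH_\lambda$ is represented by a trace-class operator $Q_\lambda$ which is a difference of two orthogonal projections, and
$$
\Tr Q_\lambda = \dim\Ker(Q_\lambda-1)-\dim\Ker(Q_\lambda+1) = \mI .
$$
The other non-zero eigenvalues of $Q_\lambda$ occur in pairs $\pm\mu$. In particular, if $Q_\lambda$ has finite rank, then $\mI$ is its signature.
\end{thm}
\begin{proof}
Let $I$ be a bounded open interval, and let $\chi\in C_c^\infty(\hM)$ be real and equal to $1$ near $\supp\varphi$. Then $\Phi=\chi\Phi=\Phi\chi$. Let $\iota\colon H^s\to H^{-s}$ be the Riesz isomorphism, so that $\la w,\iota v\ra_{H^{-s}}=\la w,v\ra$. By Lemma \ref{lem:microlocal}, the operators
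$$
B_1 := \chi1_I , \qquad B_2 := \iota\Phi1_I
$$
are Hilbert--Schmidt from $\mH$ to $H^{-s}$, and $B_1^*B_2=1_I\Phi1_I$. For $\lambda\in I$ we have $B_1(\lambda)=\chi J_\lambda$. Since $\Phi$ is bounded on $H^{-s}$ and fibres are unique, we also have $B_2(\lambda)=\iota\Phi J_\lambda$. Hence
$$
\la v,B_1(\lambda)^*B_2(\lambda)w\ra=\la J_\lambda v,\Phi J_\lambda w\ra=Q(J_\lambda v,J_\lambda w) .
$$
The statement now follows from Propositions \ref{prop:fibres} and \ref{prop:Wick}, and Theorem \ref{thm:ASS}.
\end{proof}

\begin{coro}
\label{coro:ac}
If $\mI\neq0$, then the absolutely continuous spectrum of $K$ is the whole real line, with multiplicity at least $|\mI|$. For almost every $\lambda$, the equation $D_\lambda u=0$ has a space of distributional solutions of dimension $|\mI|$ on which the flux form is definite.
\end{coro}

\begin{remark}
We have $Q_\lambda=\Pout(\lambda)-\Pin(\lambda)$. Thus $\Ker(Q_\lambda-1)$ consists of the solutions which come in with negative frequency and go out with positive frequency, and $\Ker(Q_\lambda+1)$ of those which do the opposite. On a closed manifold there is no boundary to pass through, and wave packets come from and escape to infinite frequency instead.
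\end{remark}

\subsection{Operators with finite-dimensional cokernel}

In this subsection $M$ is closed, so that $P=P_0$. We consider the operator $D$ itself, without a shift, and the flux form on the space $\mK := \mK_0$ of \emph{all} distributional solutions.

The argument requires an exact projection, which we obtain by doubling. Let $\Lambda\in\Psi^1$ be positive, invertible and elliptic. The operator $P^2+(1-P)^2\geq\frac12$ is elliptic and invertible, so its inverse $G$ lies in $\Psi^0$. On $V\oplus V$ we define
$$
\tK := \begin{pmatrix}K&0\\0&\Lambda\end{pmatrix} , \qquad \tP := G\begin{pmatrix}P^2&P(1-P)\\P(1-P)&(1-P)^2\end{pmatrix} , \qquad \tS := 2\tP-1 , \qquad \tPhi := i[\tK,\tP] .
$$
Then $\tP$ is an orthogonal projection, and the distributional kernel of $\tK$ is $\mK\oplus0$, which we identify with $\mK$.

Microlocally, $\tP$ equals $1\oplus0$ near $\Sigma_+$ and $0\oplus1$ near $\Sigma_-$. Hence $\tPhi\in\Psi^1$ has its microsupport in the region where $\tK$ is elliptic. Using a microlocal parametrix, we can write
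\begin{equation}
\label{eq:factor}
\tPhi=\tK F\tK+R ,
\end{equation}
where $F\in\Psi^{-1}$, $\WF'(F)\cap\Sigma=\emptyset$, and $R$ is smoothing. In particular, $\tPhi$ defines a compact form on $\Dom\tK$. Since $GP^2v$ is a positive frequency part of $v\in\mK$, we have $Q(u,v)=\la u,Rv\ra$ on $\mK$.

For a bounded operator $W\geq0$, consider the following Hermitian forms on smooth sections:
$$
q_W^\pm(u) := \la\tK u,W\tK u\ra\mp2\la u,\tPhi u\ra .
$$
We write $\nu(q)$ for the supremum of the dimensions of the subspaces on which $q$ is negative-definite.

\begin{lem}
\label{lem:count}
If $W$ commutes with $\tP$, then $\nu(q_W^+)=\nu(q_W^-)+\mI$, where both sides may be infinite.
\end{lem}
\begin{proof}
First suppose that $W$ is invertible, and put $B_W := W^{1/2}\tK W^{1/2}-i\tS$. For smooth $u$ and $v := W^{-1/2}u$, the identity $\tS^2=1$ gives
\begin{equation}
\label{eq:susy}
\|B_Wv\|^2-\|v\|^2=q_W^+(u) , \qquad \|B_W^*v\|^2-\|v\|^2=q_W^-(u) .
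\end{equation}
Since $\tPhi$ is a compact form on $\Dom\tK$, it follows from \eqref{eq:susy} that
$$
W^{-1/2}B_WW^{-1/2}=\tK-i\tS W^{-1}\colon\Dom\tK\to\mH\oplus\mH
$$
is Fredholm. Its index is constant along the line segment from $W$ to $1$.

We have $GP^2-P=G(2P-1)P(1-P)$. Hence the first column of $\tS-(S\oplus0)$ consists of bounded multiples of $P^2-P$, and these are compact on $\Dom K$. The second column is compact on $\Dom\Lambda=H^1$. Thus $\tK-i\tS$ is a compact perturbation of $(K-iS)\oplus\Lambda$, and $\Index B_W=\mI$ by Proposition \ref{prop:Wick}.

By \eqref{eq:susy}, the numbers $\nu(q_W^+)$ and $\nu(q_W^-)$ are the ranks of $1_{[0,1)}(B_W^*B_W)$ and $1_{[0,1)}(B_WB_W^*)$. The operators $B_W^*B_W$ and $B_WB_W^*$ are unitarily equivalent on the complements of their kernels. This proves the statement for invertible $W$.

In general, a finite-dimensional negative subspace for $q_W^\pm$ remains negative for $q_{W+\epsilon}^\pm$ if $\epsilon>0$ is small. Therefore $\nu(q_{W+\epsilon}^\pm)$ increases to $\nu(q_W^\pm)$ as $\epsilon\downarrow0$, and the equality passes to the limit.
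\end{proof}

\begin{thm}
\label{thm:signature}
Let $(M,g,E)$ be as in Assumption \ref{ass:M}, with $M$ closed. Suppose that $D\colon\Gamma^\infty(\mathtt{S}^+\otimes E)\to\Gamma^\infty(\mathtt{S}^-\otimes E)$ has a cokernel of finite dimension $d$. Then $\dim\mK=d$, and the numbers $n_\pm$ of positive and negative squares of the flux form on $\mK$ satisfy
$$
n_+-n_-=\int_M\widehat{A}(g)\ch(E) .
$$
\end{thm}
\begin{proof}
Let $e_1,\ldots,e_d$ be smooth sections spanning a complement of the range of $\tK$. The map $(v,z)\mapsto\tK v+\sum z_je_j$ is a continuous surjection of Fr\'echet spaces, and hence it is open. So the coefficients $z_j$ are continuous functionals, and they define a basis of $\mK$ dual to the $e_j$.

Fix $k$ such that $\mK\subset H^{1-k}$. By openness, there is an $l$ such that each smooth $\psi$ can be written as $\tK v+\sum z_je_j$ with $\|v\|_{H^k}+|z|\leq C\|\psi\|_{H^l}$. Pairing $\psi$ with a smooth section $u$, we find
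\begin{equation}
\label{eq:apriori}
\|u\|_{H^{-l}}\leq C\Big(\|\tK u\|_{H^{-k}}+\sum_j|\la e_j,u\ra|\Big) .
\end{equation}
Choose $\Theta\in\Psi^0$ which is elliptic on $\WF'(F)$ and satisfies $\WF'(\Theta)\cap\Sigma=\emptyset$. Put
$$
W_0 := \Lambda^{-2k}+\Theta^*\Theta , \qquad W := \tP W_0\tP+(1-\tP)W_0(1-\tP) , \qquad \|f\|_W^2 := \la f,Wf\ra .
$$
Then $W$ commutes with $\tP$, and $W_0\leq2W$. Consequently, both $\|f\|_{H^{-k}}^2$ and $|\la f,Ff\ra|$ are bounded by a multiple of $\|f\|_W^2$.

Let $\mX$ be the completion of the smooth sections in the Hilbert norm
$$
\|u\|_\mX^2 := \|\tK u\|_W^2+\sum_j|\la e_j,u\ra|^2 .
$$
By \eqref{eq:factor} and \eqref{eq:apriori}, $\tPhi$ extends to a bounded form on $\mX$. For $w\in\mK$, Friedrichs mollifiers give smooth sections $w_n$ which converge to $w$ in $H^{1-k}$, and microlocally in $C^\infty$ away from $\Sigma$. It follows that $\|\tK w_n\|_W\to0$. This embeds $\mK$ in $\mX$, and by \eqref{eq:factor} the form $\tPhi$ restricts to $Q$ on $\mK$.

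We have the orthogonal decomposition $\mX=\mK\oplus\mX_0$, where $\mX_0$ is the common kernel of the functionals $\la e_j,\cdot\ra$. With respect to this decomposition, for $\kappa>0$,
$$
q_{\kappa W}^\pm=\begin{pmatrix}\mp2Q&\mp b^*\\\mp b&\kappa\mp b'\end{pmatrix} ,
$$
where $b$ and $b'$ are bounded and independent of $\kappa$. Passing from smooth sections to $\mX$ does not change $\nu$, by density. For $\kappa>2\|b'\|$ the lower right block is positive, so $\nu(q_{\kappa W}^\pm)$ is the number of negative squares of the Schur complement
$$
\mp2Q-b^*(\kappa\mp b')^{-1}b
$$
on $\mK$. This form lies between the forms $\mp2Q-\epsilon b^*b$ with $\epsilon=2/\kappa$ and $\epsilon=1/(2\kappa)$.

Let $\mathcal{N}\subset\mK$ be the null space of $Q$, and choose a complement of $\mathcal{N}$ which is orthogonal to it for the semi-definite form $b^*b$. On this complement $Q$ is non-degenerate. For small $\epsilon>0$, the form $\mp2Q-\epsilon b^*b$ therefore has exactly $n_\pm+\rank(b|_{\mathcal{N}})$ negative squares. Thus for large $\kappa$ we have
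$$
\nu(q_{\kappa W}^\pm)=n_\pm+\rank(b|_{\mathcal{N}}) ,
$$
and Lemma \ref{lem:count} gives $n_+-n_-=\mI$.
\end{proof}

Since $d\geq|n_+-n_-|$, we obtain an inequality which has no analytic hypothesis at all.

\begin{coro}
\label{coro:RR}
Let $(M,g,E)$ be as in Assumption \ref{ass:M}, with $M$ closed. Then the cokernel of $D$ on smooth spinors has dimension at least $\big|\int_M\widehat{A}(g)\ch(E)\big|$.
\end{coro}

\section{Examples}
\label{sec:egs}

\subsection{Globally hyperbolic manifolds}

Suppose that $M=[t_-,t_+]\times Y$ with spacelike slices, and that $\alpha=dt$. The wave evolution between the slices is unitary, and it identifies $K$ with $-i\partial_t$ on $L^2(\R,L^2(Y_-))$. Hence $\mH_\lambda=e^{i\lambda t}\mH_0$, where $\mH_0$ is the space of solutions of $Du=0$ with square-integrable Cauchy data, equipped with the conserved norm. Multiplication by $e^{i\lambda t}$ preserves the flux form, so Theorem \ref{thm:main} holds for every $\lambda$.

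For a smooth solution $u$, Green's formula gives
$$
Q(u,u)=\|\Pi u|_{Y_+}\|^2-\|\Pi u|_{Y_-}\|^2 ,
$$
and by density this holds on all of $\mH_0$. Thus $\Ker(Q_0-1)$ consists of the solutions satisfying the Atiyah--Patodi--Singer conditions \eqref{eq:APS}, and $\Ker(Q_0+1)$ of those satisfying the complementary conditions. Theorem \ref{thm:main} says that the difference of their dimensions is $\mI$. This is the formula of B\"ar and Strohmaier \cite{BS19}, in the case of a product boundary.

\subsection{The two-torus}

Let $M=\R^2/\mathbb{Z}^2$ with $g=-2\,dx\,dy$, the trivial spin structure, and $\alpha=dx+dy$. Let $\theta\colon\R\to\R$ be smooth with $\theta(x+1)=\theta(x)+2\pi$. Consider the line bundle $E$ whose sections satisfy
$$
u(x,y+1)=u(x,y) , \qquad u(x+1,y)=e^{2\pi iy}u(x,y) ,
$$
with the connection $d-i\theta(x)dy$. On one of the two half-spinor bundles we have $K=-i\partial_y-\theta(x)$.

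Writing $u(x,y)=\sum_mv(x-m)e^{2\pi imy}$ identifies the smooth, square-integrable and distributional sections with $\mathcal{S}(\R)$, $L^2(\R)$ and $\mathcal{S}'(\R)$, respectively. The operator $K$ becomes multiplication by $-\theta$. A positive frequency part of a solution $v$ is obtained by cutting off $1_{(0,\infty)}(-i\partial_x)v$ away from the support of $v$. This projection has the kernel $\frac{i}{2\pi}(x-x'+i0)^{-1}$, and so the flux form is the B\'ezoutian of $\theta$:
$$
Q(u,v)=\frac1{2\pi}\iint\overline{u(x)}\,\frac{\theta(x)-\theta(x')}{x-x'}\,v(x')\,dx\,dx' .
$$

If $-\lambda$ is a regular value of $\theta$, then $\mH_\lambda$ has the orthogonal basis of Dirac masses $\delta_x$ with $\theta(x)=-\lambda$. We have $\|\delta_x\|^2=|\theta'(x)|/2\pi$ and $Q(\delta_x,\delta_x)=\theta'(x)/2\pi$. Theorem \ref{thm:main} thus reduces to the usual count of the degree,
$$
\sum_{\theta(x)=-\lambda}\sgn\theta'(x)=1=\mI .
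$$
If all zeros of $\theta$ have finite order, then the cokernel of $D$ is finite-dimensional. Near a zero where $\theta(x)=x^m$, the solutions are spanned by $\delta,\ldots,\delta^{(m-1)}$. The flux form is anti-diagonal in this basis, with signature $1$ for odd $m$ and $0$ for even $m$. Here Theorem \ref{thm:signature} reduces to the one-dimensional case of the Eisenbud--Levine--Khimshiashvili formula for the degree \cite{EL77}.

\begin{example*}
\end{example*}
Finally, let $\theta$ be strictly increasing, with a zero of infinite order at the origin. Then $\mK_0$ is spanned by all derivatives of $\delta$. The kernel $(\theta(x)-\theta(x'))/(x-x')$ vanishes to infinite order at $(0,0)$, so $Q=0$ on $\mK_0$, although $\mI=1$. Hence neither the exceptional set in Theorem \ref{thm:main} nor the hypothesis on the cokernel in Theorem \ref{thm:signature} can be omitted.

\subsection{Four-manifolds with closed timelike curves}

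Let $M$ be the connected sum of a K3 surface with twelve copies of $S^1\times S^3$. This manifold is spin and has Euler characteristic zero, so it admits time-oriented Lorentzian metrics. Its signature is $\mp16$, and therefore $|\mI|=2$ for the trivial line bundle. By Corollaries \ref{coro:ac} and \ref{coro:RR}, for \emph{every} such metric the operator $K$ has absolutely continuous spectrum $\R$ with multiplicity at least two, and the cokernel of $D$ has dimension at least two. Since the signature is non-zero, $M$ does not fibre over the circle. So this example cannot be reduced to a time-periodic evolution equation.

Similarly, let $M$ be a connected four-dimensional spin cobordism from $Y_-$ to $Y_+$ with Euler characteristic zero. It carries time-oriented Lorentzian metrics with spacelike boundary \cite{Rei63}, which can be chosen of product type near the boundary. If $Y_-$ and $Y_+$ are not diffeomorphic, then each of these metrics has closed timelike curves \cite{Ger67}, and the globally hyperbolic theory does not apply. Theorem \ref{thm:main} shows that, for almost every $\lambda$, the net number of solutions which pass from negative to positive frequency is nevertheless given by the Atiyah--Patodi--Singer formula.

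\end{document}
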